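# Exact Identifiability Conditions for Mobile Network Localization from Asynchronous Distance Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic distance geometry problem asks for the trajectories of moving nodes from pairwise distances that are scattered over time. We determine which measurement schedules give a unique solution when the trajectories and sampling times are generic. For planar trajectories of any polynomial degree $P\ge1$, the solution is unique if and only if the $(2P+2,\,2P+3)$-count matroid of the schedule is connected. Periodic bandlimited planar trajectories reduce to this case. For nodes with constant velocities in three-dimensional space, the solution is unique if and only if the $(6,9)$-count matroid is connected and the graph of measured pairs is 3-connected. Both conditions can be tested in polynomial time. For spatial trajectories of higher degree we prove a necessary condition and a sufficient condition, but not a characterization. We also obtain the exact minimum number of measurements in the two solved models, and a uniqueness guarantee under unknown clock offsets.

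## 1 Introduction

### 1.1 Background and Motivation

Robot swarms and satellite formations often have to localize themselves from the distances between their members. These distances are usually measured one pair at a time, while the nodes keep moving. No single instant then carries enough data to fix the geometry, and measurements from different instants must be tied together by a motion model.

Tabaghi, Dokmanić and Vetterli [13] formalized this task as the *kinetic distance geometry problem*. Its basic question is identifiability: which pairs must be measured, and how often, for the trajectories to be determined?

### 1.2 Related Works

For static networks, this question is the subject of rigidity theory. In the plane, Laman [6] characterized generic rigidity by an edge count, and Lovász and Yemini [8] gave the corresponding rank formula. By the work of Hendrickson [4], Connelly [1], and Jackson and Jordán [5], a generic planar network on at least four nodes has a unique realization exactly when its graph is 3-connected and redundantly rigid. The direct analogues of both theorems fail for static points in space. An algebraic criterion for every dimension is given in [1,3].

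For mobile networks, Rajan, Leus and van der Veen [12] developed estimators of relative kinematics from time-varying distance matrices. The authors of [13] treated incomplete measurements of polynomial and bandlimited trajectories by semidefinite relaxation. They showed numerically that additional samples in time can replace missing pairs. Their recovery statement [13, Proposition 5] takes uniqueness as a hypothesis. Pacholska, Dümbgen and Scholefield [9] proved recovery guarantees for a single trajectory observed from known anchors.

Biased ranges have also been studied. Cros et al. [2] characterized local rigidity of static networks with unknown clock offsets. Pu et al. [10] showed that a sensor measuring the range and azimuth of a constant-velocity target can find its range bias from its own data.

We know of no earlier necessary and sufficient condition on the schedule of a mobile network, even for constant velocities in the plane.

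### 1.3 Our Contributions

We solve the identifiability problem, for generic sampling times, in two models: planar motion of arbitrary degree and spatial motion with constant velocities.

1. *From Samples to Links:* One redundant sample determines the distance between its two nodes at all times (Proposition 1).
2. *A Characterization in the Plane:* Independence of the samples is decided by an edge count, and uniqueness by connectivity of the associated matroid (Theorem 2).
3. *A Characterization in Space:* For constant velocities, an edge count again decides independence, although it does not for static points. Uniqueness is equivalent to matroid connectivity together with 3-connectivity (Theorem 4).

We use the following notation. The space of real polynomials of degree at most $P$ is $\mathcal U_P$. For $p,q\in\mathcal U_P^d$, the expressions $\langle p,q\rangle$ and $\|p\|^2$ are taken pointwise in time, so they belong to $\mathcal U_{2P}$. For a pair $e=uv$, we write $x_e=x_{uv}=x_u-x_v$. The set of vertices covered by an edge set $F$ is $V(F)$. A tuple of real numbers is *generic* if its entries are algebraically independent over $\mathbb Q$, which holds for almost every tuple.

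## 2 The Asynchronous Localization Problem

Let $V$ be a set of $n\ge3$ nodes, and let $d\in\{2,3\}$ and $P\ge1$. A *motion* $x$ assigns a trajectory $x_v\in\mathcal U_P^d$ to each node. Two motions $x,y$ are *congruent* if $y_v=Tx_v+c$ for all $v$, with a constant $T\in O(d)$ and some $c\in\mathcal U_P^d$.

A *schedule* is a loopless multigraph $G=(V,E)$ without isolated vertices. Each edge $e\in E$ is a *sample*. It has a known time $t_e$ and returns
$$m_e(x)=\|x_e(t_e)\|^2 .$$
The pairs that are sampled at least once are called *links*. They form a simple graph $H$.

Unless stated otherwise, the coefficients of $x$ and the times $t_e$ are jointly generic. The instance is *identifiable* if every motion $y$ with the same measurements is congruent to $x$. No genericity is assumed of $y$.

For $s\ge2$ nodes, the number of degrees of freedom modulo congruence is
$$N(s)=d(P+1)(s-1)-\binom d2 .$$
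In our two models this reads
$$N(s)=(2P+2)s-(2P+3)\quad(d=2),\qquad N(s)=6s-9\quad(d=3,\ P=1).$$
A set of samples is *sparse* if each nonempty subset $F$ satisfies $|F|\le N(|V(F)|)$. In both models the sparse sets are the independent sets of a matroid $\mathcal M(G)$, called the count matroid [7]. A matroid is *connected* if any two elements lie in a common circuit. Equivalently, its rank is not additive over any partition into two nonempty parts.

## 3 A Link-Space Formulation

Up to a factor of two, the differential of $m_e$ is the functional $\xi\mapsto\langle x_e,\xi_e\rangle(t_e)$ on motions. We call it the *row* of $e$. The rows of a pair $e$ at all possible times span the *link space*
$$L_e=\{\xi\mapsto\omega(\langle x_e,\xi_e\rangle):\ \omega\in\mathcal U_{2P}^*\}.$$
For a set $F$ of pairs, put $L_F=\sum_{e\in F}L_e$.

A *flex* of $F$ is a motion $\xi$ annihilated by $L_F$. The *trivial* flexes are $\xi_v=Sx_v+c$ with $S$ constant and skew-symmetric. They give $\dim L_F\le N(|V(F)|)$, and we call $F$ *rigid* when equality holds. A *stress* of $F$ at $x$ is a family of functionals $\omega_e\in\mathcal U_{2P}^*$ such that
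$$\sum_{e\in F}\omega_e(\langle x_e,\xi_e\rangle)=0\quad\text{for all }\xi .$$
The next lemma is Connelly's argument [1].

**Lemma 1.** *If $\|y_e\|^2=\|x_e\|^2$ for all $e\in F$, then every stress of $F$ at $x$ is a stress at $y$.*

*Proof.* Let $\Phi(x)=(\|x_e\|^2)_{e\in F}$. Since $x$ is generic, $\Phi(x)$ is a smooth point of the Zariski closure of the image of $\Phi$, with tangent space $\operatorname{im}d\Phi_x$. As $\Phi(y)=\Phi(x)$, this tangent space contains $\operatorname{im}d\Phi_y$. The stresses are the annihilators of these images. ∎

The following proposition is where asynchrony helps.

**Proposition 1.** *Suppose that the row of a sample $e$ is a linear combination of the other rows. If $y$ has the same measurements as $x$, then $\|y_e\|^2=\|x_e\|^2$ as polynomials.*

*Proof.* By the Jacobian criterion, $m_e(x)$ is algebraic over the field generated by all the times and the other measurements. Clearing denominators in its minimal polynomial gives $R\in\mathbb Q[t,m]$ with $R=0$ and $\partial R/\partial m_e\ne0$ at the observed data. By genericity, $R=0$ holds for every motion and every choice of times.

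Replace $t_e$ by a variable $\tau$ and keep the other times fixed. The other measurements of $x$ and $y$ do not change. Hence $\|x_e(\tau)\|^2$ and $\|y_e(\tau)\|^2$ solve the same equation $R=0$ for $m_e$, and they agree at $\tau=t_e$. By the implicit function theorem they agree near $t_e$, and therefore identically. ∎

In both models we will establish the rank formula
$$\dim L_F=\min\sum_iN(|V(F_i)|),\tag{1}$$
where the minimum is over partitions of $F$ into nonempty sets $F_i$. The inequality $\le$ always holds. Call $H$ *inseparable* if $L_F\cap L_{H\setminus F}\ne0$ for every nonempty proper subset $F$ of its links.

**Lemma 2.** *Suppose that (1) holds for all $F$. Then a set of rows is independent if and only if the samples are sparse. If $\mathcal M(G)$ is connected, then $H$ is inseparable and the measurements determine $\|x_e\|^2$ for every link $e$.*

*Proof.* Independent rows are sparse because $\dim L_F\le N(|V(F)|)$. Conversely, consider a sparse set of samples. By (1), any subset of it with link set $F$ has at most $\dim L_F$ elements. Rado's theorem [11] states that sets of vectors have linearly independent representatives if any $j$ of the sets span at least $j$ dimensions. Hence some choice of times gives independent rows, and so does the generic choice.

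If $L_F\cap L_{H\setminus F}=0$, the row matroid splits as a direct sum. If it is connected, every sample lies in a circuit and Proposition 1 applies. ∎

Connectivity is also necessary.

**Theorem 1.** *Let $d\in\{2,3\}$ and $P\ge1$. If the instance is identifiable, then the rows have rank $N(n)$ and their matroid is connected.*

The proof is in Appendix A and adapts Hendrickson's argument [4]. If the rows split into two independent groups, we allow the measurements of one group to be rescaled. The solutions then form a closed curve, along which the original scale occurs twice.

## 4 Planar Case: Arbitrary Degree

**Theorem 2.** *Let $d=2$ and $P\ge1$. A set of rows is independent if and only if it is sparse. The instance is identifiable if and only if $\mathcal M(G)$ is connected.*

The main step is the following proposition, proved in Appendix B.

**Proposition 2.** *Let $d=2$ and let $H$ be inseparable. If $\|y_e\|^2=\|x_e\|^2$ for every link $e$, then $y$ is congruent to $x$.*

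The difficulty is that a single link has many solutions. Regard $x_e$ as a complex polynomial. As in Fourier phase retrieval, replacing any of its roots by their conjugates leaves $\|x_e\|^2$ unchanged. We exclude these solutions at a node where only two parts of the network exchange a force. A $GL(2P+2)$ symmetry of the linearized problem makes this force generic, and a generic force requires both parts to undergo the same isometry.

*Proof of Theorem 2.* Put $k=2P+2$, and let $J$ be the rotation by a right angle. The two coordinates of $x_e$ are coprime and have degree $P$. Hence $\langle x_e,\xi_e\rangle=0$ if and only if $\xi_e\in\mathbb R\,Jx_e$. This says that $J^{-1}\xi_e$ is parallel to $x_e$ in $\mathcal U_P^2\cong\mathbb R^k$.

Whiteley's parallel redrawing theorem [14, Section 8], in its rank form, states the following. For generic points $p_v\in\mathbb R^k$, the linear conditions $q_{uv}\in\mathbb R\,p_{uv}$, $uv\in F$, have rank $\min\sum_i(k|V(F_i)|-k-1)$, taken over partitions of $F$. This is (1). The theorem now follows from Lemma 2, Theorem 1 and Proposition 2. ∎

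**Corollary 1.** *For planar trigonometric trajectories of order $K$ with known base frequency $\nu$, Theorem 2 holds with $P=2K$ for almost all coefficients and times.*

*Proof.* Put $\tau=\tan(\nu t/2)$. Multiplication by $(1+\tau^2)^K$ is a linear isomorphism from the trigonometric polynomials of order $K$ onto $\mathcal U_{2K}$. It multiplies each measurement by a known factor. ∎

## 5 Spatial Case: A Reduction to Static Planar Rigidity

Throughout this section $d=3$. We use three classical facts about static planar rigidity. A *Laman graph* on $s$ vertices has $2s-3$ edges, and each nonempty edge subset $F$ has at most $2|V(F)|-3$ elements. A *0-extension* adds a vertex of degree two. A *1-extension* deletes an edge $uv$ and adds a vertex $w$ adjacent to $u$, $v$ and a third vertex.

- **(F1)** Every Laman graph on at least three vertices arises from a triangle by 0-extensions and 1-extensions [6,14].
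- **(F2)** The subgraphs of Laman graphs are the independent sets of a matroid with rank $r(F)=\min\sum_i(2|V(F_i)|-3)$, taken over partitions of $F$ [8].
- **(F3)** Call a graph *Laman-redundant* if it has a spanning Laman subgraph after the deletion of any one edge. A graph with at least two edges and no isolated vertices has this property if the matroid in (F2) is connected. A graph is 3-connected and Laman-redundant if and only if it arises from $K_4$ by 1-extensions and edge additions [5].

### 5.1 Rigidity of Laman Graphs

**Lemma 3.** *For every $P\ge1$, Laman graphs on at least three vertices are rigid. A 1-extension of a rigid graph has link-space dimension $N(|V|)$ at the position $x_w=(x_u+x_v)/2$.*

*Proof.* Generic $p,q\in\mathcal U_P^3$ are linearly independent at every complex time, and so are their leading coefficients. Indeed, this is a Zariski-open condition satisfied by $(1,t^P,0)$ and $(0,1,t^P)$. A polynomial vector orthogonal to both is then a polynomial multiple of $p\times q$, which has degree $2P$. Thus
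$$\xi\in\mathcal U_P^3,\quad\langle p,\xi\rangle=\langle q,\xi\rangle=0\quad\Longrightarrow\quad\xi=0.\tag{2}$$

Let $\xi$ be a flex of a triangle. At each complex time two of its sides are independent, so there is a unique $\theta(t)\in\mathbb C^3$ with $\xi_e(t)=\theta(t)\times x_e(t)$ on all sides. The function $\theta$ is rational and has no poles. The same argument for the leading coefficients shows that it is bounded at infinity. Hence $\theta$ is constant and the triangle is rigid.

Now take a flex of a 0-extension of a rigid graph. After subtracting a trivial flex, it vanishes on the old vertices. By (2) it also vanishes at the new vertex.

For a 1-extension at the midpoint, the equations of $uw$ and $wv$ add up to the equation of $uv$. The flex is therefore trivial on the old vertices, and (2) applies to $wu$ and the third new link. The rank at a generic position is at least as large. Fact (F1) completes the proof. ∎

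### 5.2 A Stress Certificate

A stress defines the symmetric bilinear form
$$\Omega(f,g)=\sum_e\omega_e(f_eg_e),\qquad f,g\in\mathcal U_P^V .$$
Its kernel contains the three coordinates of $x$ and the $(P+1)$-dimensional space of those $f$ for which $f_v$ is independent of $v$. We call the stress a *certificate* if $\dim\ker\Omega\le P+4$. The next proof follows the scheme used for static frameworks in [1].

**Theorem 3.** *Let $d=3$ and $P\ge1$, and let $H$ be 3-connected and Laman-redundant. If $\|y_e\|^2=\|x_e\|^2$ for every link $e$, then $y$ is congruent to $x$. In particular, sampling each link at any $2P+1$ distinct times suffices.*

*Proof.* We first show that $H$ has a certificate at every generic motion. It suffices to find one at some motion where $\dim L_H=N(n)$. Since this rank is maximal, Cramer's rule gives a basis of the nearby stress spaces that is rational in $x$. The certificate condition is then the nonvanishing of a minor.

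For $K_4$, let $X(t)=[x_{10},x_{20},x_{30}]$. Choose a generic motion for which $\det X$ has $3P$ distinct real roots $\tau_i$, for instance by perturbing a diagonal matrix. At time $\tau_i$ the four points have an affine dependency $\alpha^i$, unique up to scale. Put
$$\omega_{uv}(h)=-\sum_i\alpha^i_u\alpha^i_v\,h(\tau_i),\qquad\text{so that}\qquad\Omega(f,f)=\sum_i\Big(\sum_v\alpha^i_vf_v(\tau_i)\Big)^2 .$$
This is a stress. If $f\in\ker\Omega$, all the inner sums vanish, so $(f_{10},f_{20},f_{30})X^{-1}$ has no poles. It is bounded at infinity and hence constant. Therefore the stress is a certificate.

We continue along the construction in (F3). Adding an edge with zero stress preserves a certificate. Consider a 1-extension on $e=uv$. By Lemma 3 the old graph is rigid without $e$, so every element of $\mathcal U_{2P}^*$ occurs as $\omega_e$ in some stress. After perturbing the certificate, we may assume that $(f,g)\mapsto\omega_e(fg)$ is nondegenerate on $\mathcal U_P$.

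Place $w$ at the midpoint. Put $2\omega_e$ on $uw$ and $wv$, and zero on the third new link. The new quadratic form is
$$\Omega(f,f)+\omega_e\big((f_u+f_v-2f_w)^2\big).$$
Its kernel is the old kernel, extended by $f_w=(f_u+f_v)/2$. We thus have a certificate at a motion of maximal rank, by Lemma 3. This completes the induction.

By Lemma 1, the coordinates of $y$ lie in the kernel of a certificate at $x$. Hence $y_v=Ax_v+c$ with a constant matrix $A$. The quadratic form $A^TA-I$ vanishes on $x_e(t)$ for all links and times. Three links at one vertex, evaluated at times $0$ and $1$, give six generic vectors in $\mathbb R^3$. No nonzero quadratic form vanishes on all six, so $A$ is orthogonal. ∎

### 5.3 The Characterization for Constant Velocities

**Theorem 4.** *Let $d=3$ and $P=1$. A set of rows is independent if and only if it is sparse. The instance is identifiable if and only if $\mathcal M(G)$ is connected and $H$ is 3-connected.*

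*Proof.* Here $\dim L_e\le3$ and $N(s)=3(2s-3)$. By Lemma 3, the link spaces of a Laman graph are three-dimensional and form a direct sum. Hence $\dim L_F\ge3r(F)$ for every $F$. By (F2), formula (1) holds and $\dim L_F=3r(F)$. Lemma 2 gives the first assertion.

Suppose that $\mathcal M(G)$ is connected and $H$ is 3-connected. By Lemma 2, all link polynomials are determined and $H$ is inseparable. Since $\dim L_F=3r(F)$, the matroid in (F2) is connected on $H$. Fact (F3) and Theorem 3 give identifiability.

Conversely, suppose that the instance is identifiable. By Theorem 1, $\mathcal M(G)$ is connected. This forces $n\ge4$, because the link spaces of a triangle form a direct sum. If $H$ is not 3-connected, some pair $\{u,v\}$ separates it. Let $T$ be the reflection in the plane spanned by the two coefficient vectors of $x_{uv}$, and let $\eta$ be its unit normal. Replace $x_w$ by $x_u+Tx_{wu}$ on one side of the separation. All measurements are preserved. For $w,w'$ on opposite sides, the squared distance changes by $4\langle\eta,x_{wu}\rangle\langle\eta,x_{w'u}\rangle\ne0$, a contradiction. ∎

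## 6 Consequences and Examples

In this section, either $d=2$ or $(d,P)=(3,1)$. Sparsity and fundamental circuits can be computed by the pebble game [7]. The conditions of Theorems 2 and 4 can therefore be checked in polynomial time.

### 6.1 The Number of Measurements

**Corollary 2.** *The minimum number of samples in an identifiable schedule is $(2P+2)(n-1)$ in the plane, and $6n-8$ for $n\ge4$ constant-velocity nodes in space.*

*Proof.* Both numbers equal $N(n)+1$, which is a lower bound by Theorem 1.

In space, sample each link of a wheel three times and delete two samples. Every proper subgraph of a wheel is independent in (F2), so this schedule is a circuit of $\mathcal M(G)$. Its link graph is 3-connected.

In the plane, a triangle with multiplicities $2P+1$, $2P+1$ and $2$ is a circuit. Given a circuit, delete a sample $uv$ and add a node with $2P+1$ samples to $u$ and two samples to $v$. A proper subset containing all new samples satisfies the count, as is seen by replacing them with the deleted sample. Any other subset has at most $2P+2$ new samples and also satisfies the count. The result is a circuit on one more node. ∎

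As an example, consider a planar ring of $n$ nodes with at least $2P+1$ samples on each link. The rows have rank $N(n)$ exactly when $n\le2P+3$, and the ring is identifiable exactly when $n\le2P+2$. Thus a ring of four constant-velocity nodes is identifiable, although each of its snapshots is flexible. For $n=2P+3$, no number of further samples on the ring removes the ambiguity.

### 6.2 Unknown Clock Offsets

Suppose that a sample from $u$ to $v$ returns $\rho_e=\|x_e(t_e)\|+\beta_v-\beta_u$, where the offsets $\beta_v$ are unknown.

**Corollary 3.** *Let $G$ be the edge-disjoint union of a spanning tree and a schedule $G_0$ on $V$ that is identifiable without offsets. For generic $(x,t,\beta)$, the data determine $x$ up to congruence and $\beta$ up to a common shift.*

*Proof.* We first compute the rank, using the square-root argument of [2]. Let $\ell_f=\|x_f(t_f)\|$. The $\ell_f^2$ are pairwise non-proportional irreducible polynomials over $\mathbb Q$. Hence the products of distinct $\ell_f$ are linearly independent over $\mathbb Q(x,t)$.

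Fix $e\in G_0$. By Theorem 1, $G_0-e$ contains a set $B$ of $N(n)$ independent rows. Take the Jacobian rows of $\rho$ indexed by $B$ and the tree. Select $n-1$ offset columns and $N(n)$ motion columns on which $B$ is nonsingular. In the Laplace expansion of this minor along the motion columns, different terms carry different products of the $\ell_f^{-1}$. The term of $B$ is nonzero, so the minor is nonzero. Thus the maximal rank $N(n)+n-1$ is attained without $e$.

It follows that $\rho_e$ is algebraic over the times and the other data. By the linear independence above, its minimal relation holds for all real motions, times and offsets. Let $(y,\beta')$ be another solution. The proof of Proposition 1 now gives
$$\|x_e(\tau)\|-\|y_e(\tau)\|=(\beta'_v-\beta'_u)-(\beta_v-\beta_u)$$
for $\tau$ near $t_e$. If this constant were nonzero, squaring would show that $\|x_e(\tau)\|$ is a polynomial, which is false for generic $x$. Since $G_0$ is a connected graph, $\beta'-\beta$ is constant. The distances on $G_0$ are then determined, and so is $x$ up to congruence. ∎

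## 7 Concluding Remarks

For generic sampling times, identifiability depends only on the schedule and has an exact combinatorial description, both for polynomial or bandlimited motion in the plane and for constant velocities in space. In these models $N(2)=2P+1$, so one fully sampled link is rigid by itself.

This equality fails in space when $P\ge2$. Theorems 1 and 3 still give a necessary and a sufficient condition there, but the exact characterization remains open. Schedules with prescribed coincidences among the sampling times are also outside Theorems 2 and 4. Finally, our results concern noiseless uniqueness and do not say when a particular relaxation finds the solution.

## Appendix A: Proof of Theorem 1

Fix one trajectory to be zero. The remaining motions form a space $\mathcal X$ of real $d\times(P+1)(n-1)$ coefficient matrices. Its dimension is $N+\binom d2$, where $N=N(n)$. All varieties below are defined over $\mathbb Q(t)$.

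If the rows have rank less than $N$, the constant rank theorem gives a manifold of solutions through $x$ whose dimension exceeds $\binom d2$. The instance is then not identifiable.

Suppose next that $E=E_1\sqcup E_2$, with nonempty parts of ranks $r_1+r_2=N$. Let $\mu_i$ be the vector of measurements on $E_i$. The Zariski closure $M_i$ of its image is an irreducible cone of dimension $r_i$, and $(\mu_1(x),\mu_2(x))$ is a generic point of $M_1\times M_2$.

**Claim 1.** *For $i=1,2$, no $y\in\mathcal X$ satisfies both $\mu_i(y)=0$ and $\mu_{3-i}(y)=\mu_{3-i}(x)$. Moreover, $\mu_1(y)=0$ and $\mu_2(y)=0$ together imply $y=0$.*

*Proof.* The set $Z_i=\{y:\ y_e(t_e)=0\text{ for }e\in E_i\}$ is the zero set of $\mu_i$. Both $Z_i$ and $\mathcal X/Z_i$ are direct sums of copies of $\mathbb R^d$, so their nonzero $O(d)$-orbits have dimension at least $d-1$. Since $\mu_i$ factors through $\mathcal X/Z_i$, we get $r_i\le\operatorname{codim}Z_i-(d-1)$. If $Z_i\ne0$, we likewise get $\dim\mu_{3-i}(Z_i)\le\dim Z_i-(d-1)$. Adding the two bounds gives
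$$r_i+\dim\mu_{3-i}(Z_i)\le N+\binom d2-2(d-1)=N-1 .$$
Hence $\mu_{3-i}(Z_i)$ misses the generic point $\mu_{3-i}(x)$. This is also clear when $Z_i=0$.

If $Z_1\cap Z_2\ne0$, it contains a matrix of rank one. This matrix is annihilated by all rows, so it equals $Sx$ for a nonzero skew-symmetric $S$. But $Sx$ has rank two. ∎

Define
$$\mathcal C=\{y\in\mathcal X:\ \mu_2(y)=\mu_2(x),\ \ \mu_1(y)=\sigma\mu_1(x)\text{ for some }\sigma\ge0\}.$$

**Claim 2.** *The quotient $\mathcal C/O(d)$ is a compact one-dimensional manifold without boundary.*

*Proof.* The set $\mathcal C$ is closed, and $\sigma>0$ on it by Claim 1. If it were unbounded, a limit of normalized elements would give $y\ne0$ with $\mu_2(y)=0$ and $\mu_1(y)$ a nonnegative multiple of $\mu_1(x)$. After rescaling, this contradicts Claim 1.

The set $\mathcal C$ is the real fibre of $y\mapsto([\mu_1(y)],\mu_2(y))$ over a generic point of $\mathbb PM_1\times M_2$, a variety of dimension $N-1$. By generic smoothness, $\mathcal C$ is a manifold of dimension $\binom d2+1$.

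The measurements of matrices of rank less than $d$ lie in a variety of dimension at most
$$(d-1)(P+1)(n-1)-\binom{d-1}2\le N-2 .$$
Such matrices do not occur in this fibre, so $O(d)$ acts freely on $\mathcal C$. ∎

Since the rows have rank $N$, the function $\sigma$ has nonzero derivative at the class of $x$. On the circle through this class it takes the value $1$ a second time. This gives a non-congruent motion with the same measurements. ∎

## Appendix B: Proof of Proposition 2

Let $\bar H\supseteq H$ be the graph of all pairs $uv$ with $\|y_{uv}\|^2=\|x_{uv}\|^2$. Call its maximal cliques *blocks*. For a vertex set $Q$, let $L_Q$ be the sum of the link spaces of all pairs in $Q$. As before, $k=2P+2\ge4$.

**Claim 1.** *On each block $Q$ with at least three vertices, $y_{uv}=T_Qx_{uv}$ for a single $T_Q\in O(2)$. Distinct blocks share at most one vertex. Also, $\dim L_Q=N(|Q|)$ for every vertex set with $|Q|\ge2$.*

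*Proof.* Write two sides of a triangle of $\bar H$ as complex polynomials $z_1,z_2$ for $x$, and $z_1',z_2'$ for $y$. At real times, $z_1\bar z_2$ and $z_1'\bar z_2'$ have equal real parts and equal moduli. Their imaginary parts are polynomials with equal squares. After a reflection of $y$, the two products therefore coincide, which gives $z_1/z_2=z_1'/z_2'$. Since $z_1,z_2$ are coprime of degree $P$, we have $z_j'=cz_j$ with $|c|=1$.

An orthogonal matrix is determined by its action on one relative trajectory. Hence triangles that share a side have the same matrix, which proves the first two assertions.

Finally, a flex has the form $\xi_e=\alpha_eJx_e$. The numbers $\alpha_e$ agree around each triangle, so complete graphs are rigid. ∎

If $\bar H$ is complete, Claim 1 finishes the proof. Suppose it is not. Then no block contains all of $H$. Since $H$ is inseparable, the spaces $L_Q$ of the blocks do not form a direct sum.

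Choose a minimal family of blocks whose spaces are dependent, and a relation
$$\sum_Q\lambda_Q=0,\qquad\lambda_Q\in L_Q,$$
that is generic over $\mathbb Q(x)$ in the space of relations of this family. By minimality every $\lambda_Q$ is nonzero. Identify trajectories with $2\times(P+1)$ coefficient matrices, and write $\lambda_Q(\xi)=\sum_v\operatorname{Tr}(\lambda_{Q,v}\xi_v^T)$. We call $\lambda_{Q,v}$ the *force* of $Q$ at $v$.

**Claim 2.** *At some vertex exactly two forces are nonzero.*

*Proof.* Let $Q'$ be the set of vertices where $Q$ has nonzero force. Translation invariance gives $|Q'|\ge2$. Let $s$ be the smallest of these sizes, and let $n'$ be the size of their union.

No vertex carries exactly one nonzero force. If the claim fails, then $\sum|Q'|\ge3n'$. After omitting a set of size $s$, the spaces $L_{Q'}\subseteq L_Q$ form a direct sum. As $N(s)/s$ is increasing in $s$,
$$(3n'-s)\frac{N(s)}s\le N(n')=kn'-k-1 .$$
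For $s=2$, the left side is $\tfrac32(k-1)n'-k+1$. For $s\ge3$, it is at least $\tfrac23(2k-1)n'$. Both values exceed the right side. ∎

Let $w$ be such a vertex, with blocks $Q_1,Q_2$ and forces $\phi,-\phi$. Express each $\lambda_Q$ through the links of $Q$. This gives a stress of $\bar H$ at $x$, which by Lemma 1 is also a stress at $y$. Let $\phi'$ be the force of $Q_1$ at $w$ computed with $y$. Any other block with zero force at $w$ still has zero force there: this follows from Claim 1 for a block with at least three vertices, while a single link with zero force has zero stress. Hence the force of $Q_2$ at $w$ computed with $y$ is $-\phi'$.

Let $I\subseteq\{1,2\}$ consist of the indices $j$ for which $Q_j$ is a single link. For $j\in I$, let $\omega_j$ be its stress and $\Omega_j=(\omega_j(t^{p+q}))_{p,q=0}^P$ the associated Hankel matrix. Let $x_j,y_j$ be its suitably oriented relative trajectories. Then
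$$\phi=x_j\Omega_j,\quad\phi'=y_j\Omega_j\quad(j\in I),\qquad\qquad\phi'=T_{Q_j}\phi\quad(j\notin I).\tag{3}$$

**Claim 3.** *The entries of $\phi$ and the coordinates of the $\omega_j$, $j\in I$, are jointly algebraically independent over $\mathbb Q$.*

*Proof.* By Claim 1, $L_Q$ is the space of functionals supported on $Q$ that annihilate the translations and $Jx$. Use this description for every motion with distinct trajectories. Over the Zariski-open set where the space of relations has minimal dimension, the pairs $(x,\lambda)$ form a vector bundle. Our pair is a generic point of this irreducible variety.

The group $GL(\mathcal U_P^2)\cong GL(k)$ acts on the bundle by
$$x_v\mapsto gx_v,\qquad\lambda_Q\mapsto\lambda_Q\circ Jg^{-1}J^{-1}.$$
It acts transitively on the tuples $(\phi,(x_j)_{j\in I})$ for which $\phi\ne0$, the $x_j$ are linearly independent, and $\operatorname{Tr}(\phi(Jx_j)^T)=0$. Consequently, a polynomial over $\mathbb Q$ that vanishes at our tuple vanishes at all such tuples.

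Now take generic $(\tilde\phi,(\tilde\omega_j)_{j\in I})$ and put $\tilde x_j=\tilde\phi\,\tilde\Omega_j^{-1}$. This gives one of these tuples. For generic $x_j$, the map $\xi\mapsto\langle x_j,\xi\rangle$ is onto $\mathcal U_{2P}$, so $\omega_j$ is a rational function of $(\phi,x_j)$. The same function recovers $\tilde\omega_j$. Any polynomial relation among $\phi$ and the $\omega_j$ would therefore also hold among $\tilde\phi$ and the $\tilde\omega_j$, and so must be trivial. ∎

In particular, $\phi$ has rank two and the $\Omega_j$ are invertible.

**Claim 4.** *The matrix $D=\phi'^T\phi'-\phi^T\phi$ is zero.*

*Proof.* This follows from (3) unless $I=\{1,2\}$. In that case, the roots of the complex polynomial $y_j$ are roots of $\|x_j\|^2$, and the modulus of its leading coefficient is determined by $x_j$. Hence the entries of $y_j^Ty_j$ are algebraic over $\mathbb Q(x_j)$.

By (3), the entries of $D$ are algebraic over both $\mathbb Q(\phi,\omega_1)$ and $\mathbb Q(\phi,\omega_2)$. By Claim 3 they are algebraic over $\mathbb Q(\phi)$. On the other hand,
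$$\operatorname{Tr}(\Omega_1^{-1}D)=\omega_1\big(\|y_1\|^2-\|x_1\|^2\big)=0 .$$
Since $\omega_1$ is generic over $\mathbb Q(\phi)$, this identity holds with $\Omega_1$ replaced by any invertible Hankel matrix.

Take the Hankel matrix of $h\mapsto\sum_{i=0}^Pc_ih(\tau_i)$, with distinct real $\tau_i$ and nonzero $c_i$. Its inverse is $\sum_ic_i^{-1}l_il_i^T$, where the $l_i$ are the coefficient vectors of the Lagrange basis. Varying the $c_i$ and the $\tau_i$ gives $l^TDl=0$ for every polynomial $l\in\mathcal U_P$ with $P$ distinct real roots. These polynomials form an open set, so $D=0$. ∎

By Claim 4, $\phi'=T\phi$ for some $T\in O(2)$. Equation (3) then gives $y_j=Tx_j$ for $j\in I$, and $T_{Q_j}=T$ for $j\notin I$. Thus $y_{vw}=Tx_{vw}$ for all $v\in Q_1\cup Q_2$. This union is a clique of $\bar H$, which contradicts the maximality of the blocks. ∎

## References

1. Connelly, R.: Generic global rigidity. Discrete Comput. Geom. 33, 549–563 (2005)
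2. Cros, C., Amblard, P.-O., Prieur, C., Da Rocha, J.-F.: Pseudorange rigidity and solvability of cooperative GNSS positioning. arXiv:2401.05025
3. Gortler, S.J., Healy, A.D., Thurston, D.P.: Characterizing generic global rigidity. Amer. J. Math. 132, 897–939 (2010)
4. Hendrickson, B.: Conditions for unique graph realizations. SIAM J. Comput. 21, 65–84 (1992)
5. Jackson, B., Jordán, T.: Connected rigidity matroids and unique realizations of graphs. J. Combin. Theory Ser. B 94, 1–29 (2005)
6. Laman, G.: On graphs and rigidity of plane skeletal structures. J. Engrg. Math. 4, 331–340 (1970)
7. Lee, A., Streinu, I.: Pebble game algorithms and sparse graphs. Discrete Math. 308, 1425–1437 (2008)
8. Lovász, L., Yemini, Y.: On generic rigidity in the plane. SIAM J. Algebraic Discrete Methods 3, 91–98 (1982)
9. Pacholska, M., Dümbgen, F., Scholefield, A.: Relax and recover: guaranteed range-only continuous localization. IEEE Robot. Autom. Lett. 5 (2020)
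10. Pu, W., Liu, Y.-F., Yan, J., Liu, H., Luo, Z.-Q.: Optimal estimation of sensor biases for asynchronous multi-sensor data fusion. arXiv:1710.02808
11. Rado, R.: A theorem on independence relations. Quart. J. Math. 13, 83–89 (1942)
12. Rajan, R.T., Leus, G., van der Veen, A.-J.: Relative kinematics of an anchorless network. arXiv:1807.11296
13. Tabaghi, P., Dokmanić, I., Vetterli, M.: Kinetic Euclidean distance matrices. IEEE Trans. Signal Process. 68 (2020); arXiv:1811.03193
14. Whiteley, W.: Some matroids from discrete applied geometry. Contemp. Math. 197, 171–311 (1996)
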